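\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{alg}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Par}{Par}

\begin{document}
\title{A Short Proof for Near-Optimal Generalized Private Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In generalized private testing, an analyst has sample access to a stream of differentially private (DP) mechanisms with outputs in $\{+1,-1\}$, and wants to stop, privately, at the first one whose probability of returning $+1$ reaches a target. Chaturvedi, Henzinger and Upadhyay (2026) gave a pure DP tester with near-optimal accuracy and sample complexity.

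We give a short, self-contained proof of their theorem by an exact reduction to the ordinary AboveThreshold mechanism. The reduction uses Huber's estimator of a Bernoulli mean, whose relative error has the same distribution for every value of the mean. Once this error is fixed, the logarithm of the estimate is a deterministic query of low sensitivity. Privacy is then that of AboveThreshold, and accuracy is a union bound. A single score handles targets near $0$ and targets near $1$.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{AboveThreshold} mechanism \cite{DNRRV09,DR14} privately finds the first large value in a stream of low-sensitivity queries. Liu and Talwar \cite{LT19} asked for the same functionality when each query is the success probability of a black-box DP mechanism. They observed that AboveThreshold would suffice if these probabilities could be computed exactly, since their log-odds have low sensitivity. The difficulty is that only samples are available. Using empirical frequencies, they obtained an approximate DP tester.

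Cohen, Lyu, Nelson, Sarl\'os and Stemmer \cite{CLNSS23} obtained pure DP when the privacy budget is more than twice that of the inputs. Chaturvedi, Henzinger and Upadhyay \cite{CHU26} then introduced the Generalized Thresholding Mechanism (GTM), which is pure DP for every budget, accepts approximate DP inputs, and comes close to their lower bounds. Their proof, the only one we know of, is a direct analysis of Poisson counts with randomized means.

In this paper, we show that their main theorem follows from the original plan of Liu and Talwar, provided that one estimates probabilities by \emph{waiting times}. We state the problem in Section~\ref{sec:problem} and the result in Section~\ref{sec:contribution}, and outline the proof in Section~\ref{sec:overview}.

\subsection{Problem description}\label{sec:problem}
We work in the model of \cite{CHU26}. Datasets come from a universe $\calX$ with a symmetric neighbor relation. At step $t$, the analyst supplies a dataset $X_t$, a target $p_t^*\in(0,1)$, and a mechanism $\calM_t:\calX\to\{+1,-1\}$ that is $(\eps_t,\delta_t)$-DP, meaning that
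\[
\Pr[\calM_t(X)=v]\le e^{\eps_t}\Pr[\calM_t(X')=v]+\delta_t
\]
for $v=\pm1$ and all neighbors $X,X'$. We write
\[
p_t:=\Pr[\calM_t(X_t)=+1],\qquad q_t:=1-p_t,\qquad q_t^*:=1-p_t^*.
\]
The aim is to halt when $p_t\ge p_t^*$. To test the opposite inequality, one negates $\calM_t$ and uses the target $q_t^*$.

\begin{defn}[Generalized private tester]
At each step $t$, a \emph{tester} observes some number $N_t$ of independent evaluations of $\calM_t(X_t)$ and announces whether it halts or continues. Let $T\le\infty$ be the halting step. The tester is \emph{$\eps$-DP} if, whenever $X_j$ and $X_j'$ are neighbors for every $j$, the halting steps $T,T'$ on the two streams satisfy
\[
\Pr[T=t]\le e^{\eps}\Pr[T'=t]\quad\text{and}\quad\Pr[T>t]\le e^{\eps}\Pr[T'>t]\qquad\text{for all }t\ge1.
\]
\end{defn}

These events exhaust the finite transcripts, so this is the usual definition. The analyst may choose all inputs adaptively from earlier announcements. However, step $t$ is reached by only one history, namely $t-1$ continuations. After conditioning on the analyst's coins, we may therefore treat the inputs as a fixed infinite sequence.

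\subsection{Our contributions}\label{sec:contribution}
Our contribution is a simpler proof of the following theorem. Here $\Po(\lambda)$ is the Poisson distribution with mean $\lambda$, and $w\sim\Par(\sigma)$ means that $\Pr[w>u]=u^{-\sigma}$ for $u\ge1$.

\begin{thm}[Upper bound of \cite{CHU26}; see Theorem~\ref{thm:global} and Corollary~\ref{cor:approx} for explicit forms]\label{thm:main}
Let $\eps,\theta>0$, $\gamma\in(1,2]$ and $\beta\in(0,1)$. Put
\[
\Lambda_t=\bigl(5t\ln^3(t+2)\bigr)^{(2+\theta)\eps_t/\eps}(4/\beta)^{(3+\theta+2/\theta)\eps_t/\eps},
\qquad
\bar p_t=\max\Bigl(\frac{p_t^*}{\gamma\Lambda_t},\;1-\gamma\Lambda_tq_t^*\Bigr).
\]
There is an $\eps$-DP tester with $N_t\sim\Po(\lambda_t)$, for random means $\lambda_t$, and there are independent variables $w_t\sim\Par\bigl(\eps/((2+\theta)\eps_t)\bigr)$, such that with probability at least $1-\beta$ every step $t$ that is reached has these properties.
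\begin{enumerate}
\item The tester halts if $p_t\ge p_t^*+\delta_t/\eps_t$.
\item The tester continues if $p_t\le\bar p_t-\delta_t/\eps_t$.
\item For a deterministic $L_t=O\bigl(\ln(2t/\beta)/(\gamma-1)^2\bigr)$,\footnote{The logarithm is written $\ln(t/\beta)$ in \cite{CHU26}. The two agree within a factor of $2$ unless $t=1$ and $\beta>1/2$. In that case the bound of \cite{CHU26} must also be read as ours, since their base rate does not vanish as $\beta\to1$.}
\[
\lambda_t\le L_t\max\Bigl(\frac{(4/\beta)^{(1+2/\theta)\eps_t/\eps}}{p_t^*},\frac1{q_t^*}\Bigr)w_t,
\qquad
N_t\le L_t\max\Bigl(\frac{\Lambda_t}{p_t^*},\frac1{q_t^*}\Bigr).
\]
\end{enumerate}
\end{thm}

\noindent\textbf{Comparison with \cite{CHU26}.}
Our tester is a close relative of the GTM. From \cite{CHU26} we take Poissonized sampling, the noise multiplier and its scales, the use of $-1$ outcomes for targets near $1$, and the purification step. We add two observations: the tester is exactly a data-independent mixture of runs of AboveThreshold, and one score serves for all targets. Table~\ref{tab:comparison} lists what they replace. We use no lemma of \cite{CHU26}, and our proof also covers the GTM itself (Remark~\ref{rem:gtm}). We do not revisit their lower bounds or applications.

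\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\caption{The steps of the two proofs.}\label{tab:comparison}
\begin{tabular}{@{}p{2.3cm}p{6.9cm}p{5.3cm}@{}}
\toprule
&\textbf{Proof in \cite{CHU26}}&\textbf{This proof}\\
\midrule
Privacy & Four shift inequalities for Poisson distribution functions, inserted into integrals over the noise & Condition on the relative errors and apply ordinary AboveThreshold\\
Calibration & Left and right mean thresholds, a quadratic inequality for the cutoff, and a parameter selection for each direction & One tail bound, in which neither the data nor the noise appears\\
The two terms of $\bar p_t$ & Direct and flipped variants, with a rule for choosing between them & One score, the minimum of two ratios\\
\bottomrule
\end{tabular}
\end{table}

\noindent\textbf{Other prior work.}
The waiting-time estimator and its tail bound are due to Huber \cite{Hub17}, who used them for exact confidence intervals. The privacy of AboveThreshold with exponential noise is proved by Durfee \cite{Dur23}, following the standard shifting argument \cite{DR14,LSL17}. Purification by randomized response is folklore \cite[Lemma~3.2]{HC22}. We prove all three in the forms we need, so the only result we import is the coloring theorem for Poisson processes.

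\subsection{Technical overview}\label{sec:overview}
Suppose that $\delta_t=0$ and, for the moment, that $p_t$ is known.

\medskip\noindent\textbf{Step 1: The ideal score.}
Consider $m_t=\min(p_t/p_t^*,\,q_t^*/q_t)$. Between neighboring datasets, each ratio changes by a factor of at most $e^{\eps_t}$, and hence so does $m_t$. Moreover,
\[
p_t\ge p_t^*\iff m_t\ge1,\qquad\qquad p_t\le\bar p_t\iff m_t\le 1/(\gamma\Lambda_t).
\]
So the problem is a standard threshold test for the sensitivity-$1$ query $\eps_t^{-1}\ln m_t$.

\medskip\noindent\textbf{Step 2: Estimating the score without changing its sensitivity.}
Evaluate $\calM_t(X_t)$ at the ticks of a rate-$1$ Poisson clock. The $k$-th success arrives at time $kG/p_t$, where $G$ is concentrated near $1$ and \emph{its distribution does not depend on $p_t$}. We may thus use the same $G$ on two neighboring datasets. The two estimates $p_t/G$ and $p_t'/G$ then have exactly the same ratio as the true probabilities. The $k$-th failure estimates $q_t$ in the same way. Finally, a waiting time can be compared with a deadline without waiting past the deadline, and this bounds the sample complexity.

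\section{Preliminaries}

We write $\Exp(\tau)$ for the exponential distribution with mean $\tau$. We use the conventions $x/0=\infty$ and $x/\infty=0$ for $0<x<\infty$, and $\Par(\infty)$ is the point mass at $1$. We first state AboveThreshold in multiplicative form.

\begin{lem}[AboveThreshold; cf.\ \cite{Dur23}]\label{lem:AT}
Let $\nu\sim\Exp(\tau_1)$ and $\eta_1,\eta_2,\ldots\sim\Exp(\tau_2)$ be independent, and let $R_t=B_te^{\eps_t(\eta_t-\nu)}$ for constants $B_t>0$ and $\eps_t\ge0$. For a fixed sequence $S$ of scores $S_t\in[0,\infty]$, let $T(S)=\inf\{t:R_tS_t>1\}$. If $e^{-\eps_j}S_j\le S_j'\le e^{\eps_j}S_j$ for all $j$, then for all $t$,
\[
\Pr[T(S)=t]\le e^{1/\tau_1+2/\tau_2}\Pr[T(S')=t],\qquad
\Pr[T(S)>t]\le e^{1/\tau_1}\Pr[T(S')>t].
\]
\end{lem}

\begin{proof}
Add $1$ to $\nu$ and $2$ to $\eta_t$. This divides $R_j$ by $e^{\eps_j}$ for $j<t$ and multiplies $R_t$ by $e^{\eps_t}$. If $T(S)=t$ before the translation, then
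\[
e^{-\eps_j}R_jS_j'\le R_jS_j\le1\quad(j<t),\qquad e^{\eps_t}R_tS_t'\ge R_tS_t>1,
\]
so $T(S')=t$ after it. The translation multiplies the density of $(\nu,\eta_1,\dots,\eta_t)$ on $[0,\infty)^{t+1}$ by $e^{-1/\tau_1-2/\tau_2}$, which gives the first bound. For the second, translate $\nu$ alone.
\end{proof}

\begin{lem}[Waiting times; cf.\ \cite{Hub17}]\label{lem:wait}
Mark the points of a rate-$1$ Poisson process on $[0,\infty)$ independently, by $+1$ with probability $p$ and by $-1$ with probability $q=1-p$. Let $W^\pm$ be the position of the $k$-th point marked $\pm1$, or $\infty$ if there is none. Let $G^+,G^-$ be independent, each the average of $k$ independent $\Exp(1)$ variables. Then:
\begin{enumerate}
\item $(W^+,W^-)$ has the same distribution as $(kG^+/p,\;kG^-/q)$.
\item $\Pr[\,|\ln G^\pm|\ge u\,]\le2e^{-ku^2/3}$ for $0<u\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Item 1.} The coloring theorem \cite[Section~5.1]{Kin93} says that the points marked $+1$ and $-1$ form independent Poisson processes of rates $p$ and $q$. The gaps of a rate-$r$ process are independent $\Exp(1)$ variables divided by $r$.

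\textbf{Item 2.} We have $\Ex[e^{skG^\pm}]=(1-s)^{-k}$ for $s<1$. For $y\in\{u,-u\}$, Markov's inequality with $s=1-e^{-y}$ bounds the tail beyond $e^y$ by $e^{-k(e^y-1-y)}$. Finally, $e^y-1-y\ge y^2/2+y^3/6\ge y^2/3$ for $y\ge-1$.
\end{proof}

\section{The Waiting-Time Tester}\label{sec:tester}

Until Section~\ref{sec:purification} we assume that $\delta_t=0$. Fix $\eps,\theta,\gamma,\beta$ as in Theorem~\ref{thm:main}, and any positive sequence $(\beta_t)$ with $\sum_t\beta_t\le\beta$. Define
\[
\tau_1:=\frac{1+2/\theta}{\eps},\qquad
\tau_2:=\frac{2+\theta}{\eps},\qquad
B_t:=\Bigl(\frac4\beta\Bigr)^{\tau_1\eps_t},\qquad
k_t:=\Bigl\lceil\frac{12\ln(16/\beta_t)}{\ln^2\gamma}\Bigr\rceil .
\]
The tester halts when successes come quickly enough and failures come slowly enough.

\begin{alg}\label{alg:tester}
Draw $\nu\sim\Exp(\tau_1)$ once. At each step $t$:
\begin{enumerate}
\item Draw $\eta_t\sim\Exp(\tau_2)$, put $R_t:=B_te^{\eps_t(\eta_t-\nu)}$, and set the deadlines
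\[
D_t^+:=\frac{k_t\sqrt\gamma\,R_t}{p_t^*},\qquad
D_t^-:=\frac{k_t}{\sqrt\gamma\,R_t\,q_t^*},\qquad
\lambda_t:=\max(D_t^+,D_t^-).
\]
\item Draw a rate-$1$ Poisson process on $[0,\lambda_t]$, and mark each of its points with a fresh evaluation of $\calM_t(X_t)$.
\item \textbf{Halt} if $[0,D_t^+)$ contains at least $k_t$ marks $+1$ and $[0,D_t^-]$ contains fewer than $k_t$ marks $-1$. Otherwise \textbf{continue}.
\end{enumerate}
\end{alg}

Given the noise $(\nu,\eta_1,\eta_2,\dots)$, the number of evaluations is $N_t\sim\Po(\lambda_t)$.

For the analysis, draw the marked processes of all steps in advance on the whole of $[0,\infty)$, independently of each other and of the noise. The tester reads only the part in $[0,\lambda_t]$. Let $W_t^\pm$ be the position of the $k_t$-th mark $\pm1$ at step $t$, so that the halting rule reads ``$W_t^+<D_t^+$ and $W_t^->D_t^-$''. By Lemma~\ref{lem:wait}(1), we may write $W_t^+=k_tG_t^+/p_t$ and $W_t^-=k_tG_t^-/q_t$, where the family $G=(G_t^+,G_t^-)_{t\ge1}$ is independent of the noise and has a distribution that does not depend on the data. Substituting, we obtain
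\begin{equation}\label{eq:key}
T=\inf\bigl\{t:\;R_t\min(S_t^+,S_t^-)>1\bigr\},\qquad
S_t^+:=\frac{\sqrt\gamma}{G_t^+}\cdot\frac{p_t}{p_t^*},\qquad
S_t^-:=\sqrt\gamma\,G_t^-\cdot\frac{q_t^*}{q_t}.
\end{equation}

\subsection{Privacy analysis}

\begin{lem}[Privacy]\label{lem:privacy}
Algorithm~\ref{alg:tester} is $\eps$-DP.
\end{lem}

\begin{proof}
Take two neighboring streams and fix the same value of $G$ for both. Since $\calM_t$ is $\eps_t$-DP, each of $p_t$ and $q_t$ differs between the streams by a factor of at most $e^{\eps_t}$. The same is then true of $S_t^+$, of $S_t^-$, and of their minimum. Apply Lemma~\ref{lem:AT} to \eqref{eq:key}, note that $1/\tau_1+2/\tau_2=\eps$, and average over $G$.
\end{proof}

\section{Accuracy Guarantees}

\begin{thm}[Global utility]\label{thm:global}
Let $\Lambda_t:=B_t(4/\beta_t)^{\tau_2\eps_t}$ and $\bar p_t:=\max\bigl(p_t^*/(\gamma\Lambda_t),\,1-\gamma\Lambda_tq_t^*\bigr)$. The variables $w_t:=e^{\eps_t\eta_t}$ are independent, with $w_t\sim\Par(1/(\tau_2\eps_t))$. With probability at least $1-\beta$, every step $t$ reached by Algorithm~\ref{alg:tester} has these properties.
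\begin{enumerate}
\item \textbf{Halting.} The tester halts if $p_t\ge p_t^*$.
\item \textbf{Continuation.} The tester continues if $p_t\le\bar p_t$.
\item \textbf{Sample complexity.} $\lambda_t\le2k_t\max(B_t/p_t^*,\,1/q_t^*)\,w_t$ and $N_t\le6k_t\max(\Lambda_t/p_t^*,\,1/q_t^*)$.
\end{enumerate}
\end{thm}

\begin{proof}
The distribution of $w_t$ follows from $\Pr[\eta_t>x]=e^{-x/\tau_2}$.

\medskip\noindent\textbf{Failure probability.}
The event $\nu>\tau_1\ln(4/\beta)$ has probability $\beta/4$. For each $t$, each of the following events has probability at most $\beta_t/4$.
\begin{enumerate}
\item[(a)] $\eta_t>\tau_2\ln(4/\beta_t)$.
\item[(b)] One of $G_t^+,G_t^-$ lies outside $(1/\sqrt\gamma,\sqrt\gamma)$. Here Lemma~\ref{lem:wait}(2), with $u=\frac12\ln\gamma$, gives the bound $4e^{-k_t\ln^2\gamma/12}\le\beta_t/4$.
\item[(c)] $N_t>3\lambda_t$. Here $\lambda_t\ge(D_t^+D_t^-)^{1/2}\ge k_t$. So, given the noise, Markov's inequality for $e^{N_t}$ gives the bound $e^{(e-1)\lambda_t-3\lambda_t}\le e^{-k_t}\le\beta_t/4$.
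\end{enumerate}
These probabilities sum to at most $\beta$. Assume that none of the events occurs. Then $1\le B_te^{-\eps_t\nu}\le B_t$ and $1\le w_t\le(4/\beta_t)^{\tau_2\eps_t}$, so
\begin{equation}\label{eq:range}
1\le R_t\le B_tw_t\le\Lambda_t .
\end{equation}

\noindent\textbf{Halting.}
If $p_t\ge p_t^*$, then also $q_t\le q_t^*$. Hence $S_t^+\ge\sqrt\gamma/G_t^+>1$ and $S_t^-\ge\sqrt\gamma\,G_t^->1$. Since $R_t\ge1$, the tester halts by \eqref{eq:key}.

\medskip\noindent\textbf{Continuation.}
If $p_t\le p_t^*/(\gamma\Lambda_t)$, then $S_t^+\le\gamma p_t/p_t^*\le1/\Lambda_t$. If $p_t\le1-\gamma\Lambda_tq_t^*$, then $S_t^-\le\gamma q_t^*/q_t\le1/\Lambda_t$. Since $R_t\le\Lambda_t$, the tester continues in both cases.

\medskip\noindent\textbf{Sample complexity.}
By \eqref{eq:range}, $\lambda_t\le2k_t\max(B_tw_t/p_t^*,\,1/q_t^*)$. The first bound follows from $w_t\ge1$, and the second from $B_tw_t\le\Lambda_t$ and $N_t\le3\lambda_t$.
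\end{proof}

\begin{remark}[The original GTM]\label{rem:gtm}
Although Theorem~\ref{thm:main} does not need it, the same argument proves the guarantees for the mechanism of \cite{CHU26} itself. A step of the GTM has a direction $s_t=\pm1$, a base rate $\rho_t>0$ and an integer cutoff $c_t\ge0$. It counts the successes $K_t$ among $\Po(\rho_tR_t^{s_t})$ evaluations, and halts if $s_t(K_t-c_t-\frac12)>0$. Realize these evaluations as the marks in $[0,\rho_tR_t^{s_t}]$, and let $W$ be the position of the $(c_t+1)$-th success. Almost surely, the step halts exactly when $R_t(\rho_t/W)^{s_t}>1$. By Lemma~\ref{lem:wait}(1), the score $(\rho_t/W)^{s_t}$ is $p_t^{s_t}$ times a data-independent factor. So the proof of Lemma~\ref{lem:privacy} applies for \emph{every} choice of $s_t,\rho_t,c_t$.

For accuracy, take $c_t=k_t-1$. If the first term attains the maximum in $\bar p_t$, use $s_t=+1$ and $\rho_t=k_t\sqrt\gamma/p_t^*$. The score is then $S_t^+$ and the Poisson mean is $D_t^+$. Otherwise, run the step on $-\calM_t$ with $s_t=-1$ and $\rho_t=k_t/(\sqrt\gamma\,q_t^*)$, which gives $S_t^-$ and $D_t^-$. The bounds in the proof of Theorem~\ref{thm:global} yield its three items in either case.
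\end{remark}

\section{Purification}\label{sec:purification}

It remains to allow $\delta_t>0$. As in \cite{CHU26}, let $\phi_t:=\delta_t/(e^{\eps_t}-1+2\delta_t)\le1/2$, with $\phi_t:=0$ when $\delta_t=0$.

\begin{cor}[Approximate DP inputs]\label{cor:approx}
Run Algorithm~\ref{alg:tester} on $(\eps_t,\delta_t)$-DP mechanisms, negating each evaluation of $\calM_t$ independently with probability $\phi_t$. This tester is $\eps$-DP. It satisfies Theorem~\ref{thm:global} with the conditions in items 1 and 2 replaced by $p_t\ge p_t^*+\phi_t$ and $p_t\le\bar p_t-\phi_t$.
\end{cor}

\begin{proof}
An output of probability $r$ now has probability $\tilde r=(1-2\phi_t)r+\phi_t$, so $|\tilde r-r|\le\phi_t$. Let $r'$ be the probability of the same output on a neighboring dataset. Since $(1-2\phi_t)\delta_t=(e^{\eps_t}-1)\phi_t$,
\[
\tilde r\le(1-2\phi_t)(e^{\eps_t}r'+\delta_t)+\phi_t=e^{\eps_t}\tilde r'.
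\]
The modified mechanisms are thus $\eps_t$-DP, and Lemma~\ref{lem:privacy} and Theorem~\ref{thm:global} apply to them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Corollary~\ref{cor:approx} with $\beta_t=\beta/(5t\ln^3(t+2))$. This choice is allowed because
\[
\zeta:=\sum_{t\ge1}\frac1{t\ln^3(t+2)}\le\frac32+\int_2^\infty\frac{dx}{x\ln^3x}<5,
\]
and it gives the stated $\Lambda_t$. We have $\phi_t\le\delta_t/\eps_t$. Since $\ln\gamma\ge(\gamma-1)/2$, we may take $L_t=6k_t=O(\ln(2t/\beta)/(\gamma-1)^2)$.
\end{proof}

Replacing $5$ by $\zeta$ in the choice of $\beta_t$, and keeping the slack $\phi_t$, gives exactly the slightly sharper thresholds of the formal statements in \cite[Sections~4 and~5]{CHU26}.

\end{document}
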